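\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Throughput-Delay Trade-off under Brownian Mobility Is Not Degenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the throughput-delay trade-off of a wireless network whose $n$ nodes follow independent Brownian motions. This trade-off has been regarded as degenerate: for the schemes studied so far, mobility adds no capacity unless the delay is nearly the time a node needs to cross the network. We show that the picture changes completely when relays may duplicate and recode data. Take the crossing time as the unit of time. For every deadline $D\ge(\log n)/\sqrt n$, the largest throughput per session is of order
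\[
\Big(\frac1D+\log\Big(2+\frac{\log n}{D}\Big)\Big)^{-1}.
\]
The upper bound covers all schemes that replicate or code data within each session. For $D\le1/\log\log n$, where the throughput is of order $D$, it covers arbitrary network codes, even if all future trajectories are known.
\end{abstract}

\section{Introduction}

A static random network of $n$ nodes has capacity of order $\sqrt n$, up to a logarithmic factor~\cite{GK}. Mobility raises the capacity to order $n$, at the price of a long delay~\cite{GT}. Jacquet, Malik, Mans and Silva~\cite{JMMS} showed that this price can be modest when nodes travel along straight segments and destinations are fixed. Their georouting scheme has capacity $n/(\log n\log\log n)$, with a delay comparable to the time a node takes to cross the network. It needs relays whose heading predicts their future position. The authors single out Brownian motion, which has no heading, as the worst case, and note that their scheme then reduces to static multi-hop routing.

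The accepted view is that little can be done in this case. Let the unit of time be $L^2/\sigma^2$, where $L$ is the side of the network and $\sigma^2$ is the variance parameter of the motion. Lin, Sharma, Mazumdar and Shroff~\cite{LSMS} proved, for a large class of schemes, that a delay of $n^{-\gamma}$ with any fixed $\gamma>0$ forces the capacity down to $O(\sqrt n)$. They called the trade-off \emph{degenerate}. El Gamal, Mammen, Prabhakar and Shah~\cite{EMPS} found the same abrupt behavior for the lattice random walk. These results restrict the way in which relays may copy data.

In this article we remove that restriction and find the optimal trade-off, with mobile sources and mobile destinations. The capacity under deadline $D$ is of order $n/\Phi(n,D)$, where
\begin{equation}\label{eq:Phi}
\Phi(n,D)=\frac1D+\log\Big(2+\frac{\log n}{D}\Big).
\end{equation}
Theorem~\ref{th:main} is the precise statement and Table~\ref{tab} lists its main cases. Capacity grows in proportion to the delay over almost the whole range between the static and the linear regimes.

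\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & \emph{Network capacity} & \emph{Delay}\\ \hline
Static multi-hop \cite{GK} & $\Theta(\sqrt{n/\log n})$ & negligible\\
Two-hop relaying \cite{GT,EMPS} & $\Theta(n)$ & $\Theta(\log n)$\\
Restricted replication \cite{LSMS} & $O(\sqrt n)$ & $n^{-\gamma}$\\ \hline
This article & $\Theta(nD)$ & $\frac{\log n}{\sqrt n}\le D\le\frac1{\log\log n}$\\
 & $\Theta(n/\log\log n)$ & $\Theta(1)$\\
 & $\Theta(n)$ & if and only if $\Omega(\log n)$\\ \hline
\end{tabular}
\caption{Capacity and delay under diffusive mobility. The unit of delay is $L^2/\sigma^2$.}
\label{tab}
\end{table}

For example, count time in slots during which a node moves about one inter-node distance, so that one unit is $n$ slots. For the schemes of~\cite{LSMS}, a per-node throughput of $n^{-1/4}$ requires a delay of $n^{1-o(1)}$ slots. We show that $\Theta(n^{3/4})$ slots are necessary and sufficient.

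The two terms of~\eqref{eq:Phi} have simple explanations. Give copies of a packet to two neighboring relays and wait for a time $w^2$. One cannot tell in advance which relay will do better, but the better one ends up ahead by about $w$. Repeating this $1/w$ times crosses the network in time $w$ with $O(1/w)$ transmissions. This gives the term $1/D$. The second term is the cost of meeting the destination. A relay at distance $x$ from it has a constant probability of soon coming within distance $x^2$, so each squaring of the distance costs a constant number of copies.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:model} gives the model and the main theorem. The scheme is described in Section~\ref{sec:scheme} and analyzed in Section~\ref{sec:analysis}. The matching upper bounds are proved in Section~\ref{sec:upper}. Sections~\ref{sec:ext} and~\ref{sec:concl} treat average delay and state what remains open.

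\section{Related Works}\label{sec:related}

El Gamal et al.~\cite{EMPS} showed that the delay of a static network, counted in slots, is $n$ times its per-node throughput. For random walks they found that almost any throughput above the static one costs $\Theta(n\log n)$ slots. Our result shows that, with coding at the relays, the static law continues up to throughput $1/\log\log n$ in the Brownian model.

The work of Lin et al.~\cite{LSMS} led to the notion of \emph{critical delay}, the least delay at which mobility increases the order of the capacity. It was computed for families of random walks by Sharma, Mazumdar and Shroff~\cite{SMS}, and for L\'evy motions by Lee et al.~\cite{Lee}. In this framework a packet may be replicated by its source but not by its relays. For Brownian motion the critical delay is then of order $1$, up to factors $n^{o(1)}$. Without the restriction it is at most $(\log n)/\sqrt n$, by Theorem~\ref{th:main}.

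Ying and Srikant~\cite{YS} studied coding within sessions, under a deadline and a loss probability $\varepsilon$. We adopt this formulation, but we include in the delay the time spent waiting at the source. Their results concern walks with large steps and deadlines beyond the mixing time, and they note that the trade-off is unknown in general outside that range. Zhang, Zhu and Fang~\cite{ZZF} applied random linear coding to mobile networks. Kong, Yeh and Soljanin~\cite{KYS} report constant throughput with a delay of $\Theta(n)$ lattice steps, using Reed--Solomon codes. This corresponds to $D=\Theta(1)$, and Theorem~\ref{th:loglog} rules out the analogous statement in our setting. The two settings differ, since their walk is discrete and their delay starts at the first transmission.

Several of our tools are known. Cut-set bounds and the attainment of the minimum cut by random linear coding come from~\cite{ACLY,Ho}; see~\cite{Lun} for their use in packet networks with unpredictable links. Approaching the destination through shrinking distance scales is a feature of~\cite{JMMS} and of the scheme of Garetto and Leonardi~\cite{GL} for nodes with home points. Keeping the better of several random copies is the ``go with the winners'' principle~\cite{AV}.

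\section{Network and Mobility Settings}\label{sec:model}

The network is the unit torus, with distance $|y-y'|$. The positions $X_i(t)$ of the $n$ nodes are independent stationary Brownian motions, with unit variance per coordinate and per unit time. For convenience $n$ is a multiple of $4$. Let $p_t$ be the transition density and put $q(t)=\max(1,1/t)$. We use the standard bounds
\begin{equation}\label{eq:heat}
p_t(y,y')\le Cq(t),\qquad
p_t(y,y')\ge c_R\,q(t)\ \text{ if $t\ge1$ or $|y-y'|\le R\sqrt t$}.
\end{equation}

Time is divided into slots $[t,t+\tau)$, $t\in\tau\mathbb Z$, of any length $\tau\le1/n$. The positions at time $t$ govern the radio links of slot $t$. Deadlines are multiples of $\tau$, and an integral over time denotes $\tau$ times the sum over slots. As in the fluid model of~\cite{EMPS}, slots and data can be divided arbitrarily. A transmission carries one unit of data per unit time and may have several receivers. We assume the following, for some constant $\kappa$.
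\begin{itemize}
\item[(I1)] At any instant a node sends at most one signal and receives at most one.
\item[(I2)] At any instant a square of side $d$ contains at most $\kappa$ transmitters that have a receiver at distance at least $d$.
\item[(I3)] For any grid of square cells, any family of links with one link inside each cell can be served in $\kappa$ rounds.
\end{itemize}
Properties (I2) and (I3) hold in both interference models of~\cite{GK}. Property (I3) follows from the usual coloring of cells. In the protocol model with guard factor $1+\Delta$, the transmitters in (I2) are $\Delta d$ apart. In the SINR model with path loss exponent $\alpha>2$ and free choice of powers, if there are $z$ such transmitters then the one with the least power has SINR at most $3^\alpha/(z-1)$. This bounds $z$.

The nodes form $n/2$ fixed source-destination pairs, called \emph{sessions}. At the start of each slot, each source gets a new message of size $\lambda\tau$. Messages are uniformly distributed and independent of each other and of the motion.

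A \emph{scheme} chooses the transmissions and the encoding functions of slot $t$ from the positions up to time $t$ and from shared random coins. Each transmission is a function of the sender's own messages and earlier receptions. As usual in this literature, the cost of learning positions and of scheduling is not counted. Let $\omega$ denote the trajectories and the coins. A message is \emph{on time} if, given $\omega$, it is determined by what its destination has received by time $D$ after its arrival. A scheme \emph{achieves} $(\lambda,D)$ if every message is on time with probability at least $1-\varepsilon$.

A scheme is \emph{session-wise} if each transmission is labeled with one session and depends only on messages and receptions of that session. This includes forwarding, replication by any node, erasure coding and recoding at relays. Let $\lambda^*(n,D)$ be the supremum of the rates achieved by session-wise schemes. Let $\lambda^{\rm all}(n,D)$ be the supremum over all schemes, where we also allow decisions to depend on the future trajectories.

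\begin{theorem}\label{th:main}
Fix $\varepsilon\in(0,1)$. There are constants $c,C>0$, depending only on $\varepsilon$ and $\kappa$, such that for all large $n$, all $\tau\le1/n$ and all $D\ge(\log n)/\sqrt n$,
\[
\frac{c}{\Phi(n,D)}\le\lambda^*(n,D)\le\frac{C}{\Phi(n,D)},
\qquad \lambda^{\rm all}(n,D)\le C\min(1,D).
\]
In particular, $\lambda^*$ and $\lambda^{\rm all}$ are both of order $D$ when $D\le1/\log\log n$.
\end{theorem}

Since $\log(1/D)\le1/D$, the function $\Phi$ is within a constant factor of
\begin{equation}\label{eq:Phi2}
\frac1D+\log\Big(2+\frac{\log n}{\max(1,D)}\Big).
\end{equation}
We will use the Chernoff bound in this form: a sum of independent $[0,1]$-valued variables with mean at most $y$ exceeds $3y$ with probability at most $e^{-y}$.

\section{Model of the Anchored Coding Scheme}\label{sec:scheme}

The scheme never selects a relay. Each session reserves bandwidth along moving reference points, called anchors, and in nested discs around its two endpoints. Relays that meet in these regions exchange random linear combinations of the data of the session.

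Time is divided into frames. The sessions are split into two equal classes, which are active in alternate frames. In each frame the $N=n/2$ nodes of the inactive class are the \emph{relays}. We describe one frame, starting at time $0$.

\subsection{Parameters}

Put $\delta=\varepsilon/20$ and fix $R\ge3$ with $9e^{2-R}\le\delta/2$. The analysis will fix a small constant $w_0\le1/(4R)$, a large integer $A$ and a large constant $K_0$, all depending only on $\varepsilon$.

Let $T$ be the largest multiple of $\tau$ not exceeding $D/(3(A+3))$. A frame has length $(A+3)T$. Let $w$ be the largest number not exceeding $\min(T,w_0)$ such that $w^2\in\tau\mathbb Z$. Put
\[
k=\lceil1/w\rceil,\qquad U=AT,\qquad I=[0,U).
\]
Then $kw^2\le2T$ and $k=O(1+1/D)$. Divide the torus into square \emph{cells} of side $r$, chosen so that $K=Nr^2$ lies in $[K_0,2K_0]$. Note that $\tau\le r^2$.

For $0<\xi\le\min(T,1)$, let
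\[
L(\xi)=\log(\min(T,1)/\xi)+(T-1)^+,
\]
which is the ordinary integral of $q$ over $[\xi,T]$. Put $L_0=L(w^2)$, so that
\begin{equation}\label{eq:L0}
L_0\ge\max\{1,\,T,\,\log(1/w_0)\}.
\end{equation}
Define radii $x_j$, with $x_0=w$, and related quantities by
\[
x_j^2=w^2e^{-(2^j-1)L_0},\qquad L_j=L(x_j^2)=2^jL_0,\qquad m_j=N\pi x_j^2 .
\]
Let $J$ be the largest $j\ge0$ with $m_j\ge m_0^{3/4}$. The assumption on $D$ gives $m_0\ge c\log^2n$, so $m_J/\log n\to\infty$. The definition of $J$ gives
\begin{equation}\label{eq:J}
2^J\le1+\frac{\log m_0}{4L_0},\qquad L(r^2)\le L_0+\log m_0\le9L_J .
\end{equation}
Finally put
\[
\mu=2R^2(J+k+1),\qquad \beta=\frac1{80\kappa K^2\mu}.
\]
By \eqref{eq:Phi2}--\eqref{eq:J} we have $\mu=O(\Phi(n,D))$. Our goal is a throughput of order $\beta$.

\subsection{Model Specification}

Consider an active session $s$, whose source and destination have trajectories $Y$ and $Z$. Each slot $u\in I$ starts a \emph{lane}, with times $t_l=u+lw^2$ for $0\le l\le k$. The anchor of the lane starts at $V_0=Y(u)$. The point $V_{l+1}$ is obtained by moving from $V_l$ straight toward $Z(t_l)$, through a distance $\min(3w,|V_l-Z(t_l)|)$. The \emph{layer} $Q_l(u)$ is the set of cells whose centers lie within $Rw$ of $V_l$.

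Write $|\cell-y|$ for the distance from the center of cell $\cell$ to $y$. The weight of session $s$ in cell $\cell$ and slot $t$ is
\begin{align*}
\varphi_s(\cell,t)={}&\frac1{m_0}\,\#\{l:\ t-lw^2\in I,\ \cell\in Q_l(t-lw^2)\}\\
&+\sum_{j=1}^J\frac{\one\{|\cell-Y(t)|\le x_j\}+\one\{|\cell-Z(t)|\le x_j\}}{m_j}.
\end{align*}
It depends only on the two endpoints up to time $t$.

A cell is \emph{crowded} if it contains more than $4K$ relays. It is \emph{overloaded} if $\sum_s\varphi_s(\cell,t)>4\mu$. Each slot is allocated as follows.
\begin{itemize}
\item[-] In a cell that is neither crowded nor overloaded, every relay sends data of session $s$ to every other relay at rate $\beta\varphi_s(\cell,t)$.
\item[-] In a cell that is not crowded and contains at most $4K$ active endpoints, every source sends to every relay at rate $\beta$, and every relay sends to every destination at rate $\beta$. These links carry the session of their endpoint.
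\end{itemize}
The total rate in a cell is at most $16K^2\beta(4\mu+1)\le1/\kappa$. So the allocation is feasible by (I3).

\subsubsection{Transmission procedure}

The messages that reached a source during the two preceding frames form a \emph{batch}, written as a vector over a large finite field. Every symbol sent for the session is a uniformly random linear combination of the symbols of this batch that the sender holds at the start of the slot. The destination decodes at the end of the frame, and the relays then discard everything. The scheme is session-wise. A decoded message has waited at most three frames, so it is on time.

\section{Performance Analysis}\label{sec:analysis}

Throughout this section $n$ is large, and all $o(1)$ terms are uniform in $D$ and $\tau$.

\subsection{Methodology}

Fix an active session $s$. Its \emph{time-expanded graph} has a vertex $(i,t)$ for each node and each slot boundary of the frame. Arcs $(i,t)\to(i,t+\tau)$ have infinite capacity. A link from $i$ to $i'$ in slot $t$ gives an arc $(i,t)\to(i',t+\tau)$, whose capacity is $\tau$ times the rate allocated to $s$.

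A \emph{cut} is an increasing family of node sets $S(t)$ that always contains the source and never contains the destination. A link from $i$ to $i'$ in slot $t$ \emph{crosses} the cut if $i\in S(t)$ and $i'\notin S(t+\tau)$. Let $\capa(S)$ be the total capacity of the crossing links. The maximum flow equals $\min_S\capa(S)$.

We use the random linear coding theorem~\cite{Ho}. In a finite acyclic network with integer capacities and maximum flow at least $B$, random linear coding delivers $B$ symbols with a probability that tends to $1$ as the field grows, uniformly over networks of bounded size. The coefficients are chosen without knowledge of the network. Our graph has a bounded number of arcs for given $n,D,\tau$, and data are divisible, so rounding capacities to whole symbols loses an arbitrarily small amount. It therefore suffices to bound all cuts from below. In doing so we may use flows that depend on the future.

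We first dispose of overload. The weights of different sessions are independent of each other and of the relays, and each is at most $\mu/m_J$. By translation invariance, endpoints and anchors are uniformly distributed. Hence
\[
\sum_{s'}\E\varphi_{s'}(\cell,t)\le J+(k+1)R^2/2\le\mu .
\]
An overloaded cell has $\sum_{s'\ne s}\varphi_{s'}>3\mu$, so the Chernoff bound gives
\begin{equation}\label{eq:over}
\Prob(\cell\text{ is overloaded in slot }t\mid Y,Z,\text{relays})\le e^{-m_J}.
\end{equation}

\subsection{Crossing the Network}

Fix $\eta\in(0,1/26]$ and put $\nu=\lceil\eta m_0/K\rceil$. For a cut $S$ and a lane $u$, call a cell of $Q_l(u)$ \emph{blocking} if at time $t_l$ it is not crowded, not overloaded, and contains both a relay in $S(t_l)$ and a relay outside $S(t_l+\tau)$. Let $n_S(u)$ be the number of blocking cells, summed over the layers. Each one contains a crossing link, and the contributions of different lanes to $\varphi_s$ add up. Therefore
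\begin{equation}\label{eq:lanecap}
\capa(S)\ge\frac{\beta}{m_0}\int_In_S(u)\,du .
\end{equation}

\begin{theorem}\label{th:lane}
Let $K_0$ be large enough in terms of $R$ and $\eta$. Then each lane $u$ has the following property with probability at least $1-\delta$. For every cut $S$, at least one of these statements holds:
\begin{itemize}
\item[(i)] at time $u$, at most $13\eta m_0$ relays within distance $w$ of $Y(u)$ belong to $S(u)$;
\item[(ii)] at time $t_k$, at most $13\eta m_0$ relays within distance $w$ of $Z(t_k)$ lie outside $S(t_k+\tau)$;
\item[(iii)] $n_S(u)\ge\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
Each layer has between $4\nu$ and $2R^2m_0/K$ cells. Consider four events.
\begin{itemize}
\item[(a)] For all $l<k$, and any sets of $\nu$ cells of $Q_l$ and $\nu$ cells of $Q_{l+1}$, some relay is in the first set at time $t_l$ and in the second at time $t_{l+1}$.
\item[(b)] For all $l$, any $z\ge\nu$ cells of $Q_l$ contain at most $4Kz$ relays in total at time $t_l$.
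\item[(c)] For all $l$, no cell of $Q_l$ is overloaded at time $t_l$.
\item[(d)] $|V_k-Z(t_k)|\le(R-2)w$.
\end{itemize}

Condition on $Y$ and $Z$. A set of $\nu$ cells has area at least $\eta\pi w^2$, and points of consecutive layers are within $(2R+5)w$ of each other. By~\eqref{eq:heat}, a given pair of sets violates (a) with probability at most $\exp(-c\eta^2m_0)$, where $c$ depends only on $R$. A given set violates (b) with probability at most $e^{-\eta m_0}$. For each $l$ there are at most $2^{4R^2m_0/K}$ pairs of sets. For large $K_0$, a union bound shows that (a) and (b) hold with probability $1-o(1)$, because $k\le n$ and $m_0\ge c\log^2n$. The same is true of (c), by~\eqref{eq:over} and a union bound over at most $n^2$ cells and times.

For (d), put $d_l=|V_l-Z(t_l)|/w$. Then $d_{l+1}\le(d_l-3)^++|\Gamma|$, where $\Gamma$ is a standard planar Gaussian vector independent of $d_l$. Since $\E e^{|\Gamma|}<5$,
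\[
\E e^{d_{l+1}}\le5+e^{-1}\E e^{d_l}.
\]
As $d_0\le k$, we get $\E e^{d_k}\le9$. So (d) fails with probability at most $9e^{2-R}\le\delta/2$.

Now assume (a)--(d). By (b), each layer has fewer than $\nu$ crowded cells, and any $3\nu$ of its cells contain at most $12K\nu\le13\eta m_0$ relays. Call a cell of $Q_l$ \emph{touched} if at time $t_l$ it contains a relay of $S(t_l)$. Call it \emph{full} if it is touched and all its relays belong to $S(t_l+\tau)$. A touched cell is full, crowded or blocking.

Suppose that (i) and (iii) fail. Then $Q_0$ has at least $3\nu$ touched cells. Whenever $Q_l$ has $3\nu$ touched cells, it has at least $\nu$ full cells. By (a), all but fewer than $\nu$ cells of $Q_{l+1}$ are then touched, and so $Q_{l+1}$ again has $3\nu$ touched cells. By induction, all but at most $3\nu$ cells of $Q_k$ are full. By (d), the layer $Q_k$ covers the disc of radius $w$ around $Z(t_k)$. This gives (ii).
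\end{proof}

\subsection{Reaching the Destination}

The next theorem connects the disc of radius $w$ around the destination to the destination itself. It is essential that we do not lose a constant fraction of the flow at each of the $J$ levels. We will make the losses summable.

Put $I'=I+kw^2$. In this subsection, sums over $i$ range over the relays, and $c$, $C$ are absolute constants.

\begin{theorem}\label{th:funnel}
There is an absolute constant $C_0\ge1$ with the following property. Let $w_0$ be small enough, and $A$ and $K_0$ large enough, in terms of $\delta$. Then there are random weights $b_i(u)$, $u\in I'$, and a random variable $\err$ with $\E\err\le\delta U$, such that
\[
0\le b_i(u)\le\frac{C_0}{m_0}\one\{|X_i(u)-Z(u)|\le w\},\qquad
\int_{I'}\Big|\sum_ib_i(u)-1\Big|\,du\le\err,
\]
and every cut satisfies
\[
\frac{C_0^2}{\beta}\capa(S)\ge\int_{I'}\sum_ib_i(u)\one\{i\in S(u+\tau)\}\,du-\err .
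\]
\end{theorem}

For $j\le J$, let $B_j(t)$ be the disc of radius $x_j$ around $Z(t)$, with area $\alpha_j=\pi x_j^2$. Let $B_{J+1}(t)$ be the cell containing $Z(t)$, with area $\alpha_{J+1}=r^2$, and put $m_{J+1}=K$. Thus $m_j=N\alpha_j$ for all $j$. We build an approximate flow in which relays carry data from $B_j$ to $B_{j+1}$ and hand it over there.

\subsubsection{Carrying between levels}

For $0\le j\le J$, let $\rho_j(\xi)$ be proportional to $q(\xi)$ on the lags $\xi\in\tau\mathbb Z\cap[x_j^2,T]$ and zero elsewhere, with $\int\rho_j=1$. Then $\rho_j\le2q/L_j$. Let $\tilde Z$ be the lift of $Z$ to the plane. For $u<t$ put
\[
g(u,t)=
\begin{cases}
(1-e^{-1/2})^{-1}\,\one\{|\tilde Z(t)-\tilde Z(u)|^2\le t-u\},&t-u<1,\\
1,&t-u\ge1 .
\end{cases}
\]
Then $\E g=1$ and $g\le3$. For $u,t\in I'$ define
\[
F_j(u)=\int_{I'}\rho_j(t-u)g(u,t)\,dt,\qquad
G_j(t)=\int_{I'}\rho_j(t-u)g(u,t)\,du,
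\]
and set both functions to zero outside $I'$. They are bounded by $3$.

\begin{lemma}\label{lem:FG}
Both $\E\int_{I'}|F_j-1|$ and $\E\int_{I'}|G_j-1|$ are at most
\[
e_j:=C\big(UL_j^{-1/2}+2^{-j}T\big).
\]
\end{lemma}

\begin{proof}
First let the integral defining $F_j(u)$ run over all $t$. Its mean is then $1$. For $\xi\le\xi'<1$, the normalized increments of $\tilde Z$ over $[u,u+\xi]$ and $[u,u+\xi']$ are standard Gaussian vectors with correlation $\sqrt{\xi/\xi'}$. By Gebelein's inequality~\cite{Geb}, functions of these vectors have correlation at most $\sqrt{\xi/\xi'}$. The variance of the integral is therefore at most
\[
\frac{C}{L_j^2}\iint_{x_j^2\le\xi\le\xi'\le\min(T,1)}\frac1{\xi\xi'}\sqrt{\frac{\xi}{\xi'}}\;d\xi\,d\xi'\le\frac{C}{L_j}.
\]
Restricting $t$ to $I'$ removes, in expectation and after integration over $u$, at most
\[
\int\xi\rho_j(\xi)\,d\xi\le2T\max(1,T)/L_j\le2^{1-j}T,
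\]
by~\eqref{eq:L0}. The proof for $G_j$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:plan}
For each relay $i$ and each $0\le j\le J$ there is a function $\gamma_i^j(u,t)\ge0$, determined by $X_i$ and $Z$ and supported on $u<t$ in $I'$, with the following properties. Its marginals
\[
b_i^j(u)=\int\gamma_i^j(u,t)\,dt,\qquad a_i^{j+1}(t)=\int\gamma_i^j(u,t)\,du
\]
satisfy $b_i^j\le C_0/m_j$ and $a_i^{j+1}\le C_0/m_{j+1}$, for an absolute constant $C_0$. Moreover,
\begin{align}
\E\big[b_i^j(u)\mid Z,(X_i(v))_{v\le u}\big]&=\frac{F_j(u)}{m_j}\,\one\{X_i(u)\in B_j(u)\},\label{eq:condb}\\
\E\big[a_i^{j+1}(t)\mid Z,(X_i(v))_{v\ge t}\big]&=\frac{G_j(t)}{m_{j+1}}\,\one\{X_i(t)\in B_{j+1}(t)\}.\label{eq:conda}
\end{align}
\end{lemma}

\begin{proof}
Condition on $Z$. Take $u,t\in I'$ with $\rho_j(t-u)g(u,t)>0$, and points $y\in B_j(u)$ and $y'\in B_{j+1}(t)$. Either $t-u\ge1$ or $|y-y'|\le3\sqrt{t-u}$. So $p_{t-u}(y,y')\ge c\,q(t-u)$.

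Consider the Brownian bridge from $y$ at time $u$ to $y'$ at time $t$. At a time $v$ in the first half of $(u,t)$, its density at $z$ is
\[
\frac{p_{v-u}(y,z)\,p_{t-v}(z,y')}{p_{t-u}(y,y')}\le C\,q(v-u).
\]
The symmetric bound holds in the second half. Hence, for $l\in\{j,j+1\}$, the expected time that the bridge spends in the moving set $B_l$ is at most
\[
2\tau+2\int_{0<\xi\le T}\min(1,C\alpha_lq(\xi))\,d\xi\le C\alpha_l(1+L(\alpha_l))\le C\alpha_lL_j .
\]
For $l=J+1$ the last step uses~\eqref{eq:J}.

Let $\chi_i(u,t)$ indicate that, in the slots from $u$ to $t$ inclusive, relay $i$ spends time at most $C_*\alpha_lL_j$ in $B_l$, for both $l=j$ and $l=j+1$. By Markov's inequality, for a large absolute constant $C_*$,
\[
\psi_{u,t}(y,y'):=p_{t-u}(y,y')\,\Prob(\chi_i=1\mid X_i(u)=y,X_i(t)=y',Z)\ge c\,q(t-u).
\]
For $u,t$ as above, define
\[
\gamma_i^j(u,t)=\frac{\rho_j(t-u)g(u,t)}{m_j\alpha_{j+1}}\cdot
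\frac{\one\{X_i(u)\in B_j(u),\,X_i(t)\in B_{j+1}(t)\}\,\chi_i(u,t)}{\psi_{u,t}(X_i(u),X_i(t))},
\]
and put $\gamma_i^j=0$ otherwise. When we integrate over the path between $u$ and $t$, the factor $\psi$ cancels. The Markov property then gives~\eqref{eq:condb}. The Markov property of the reversed path gives~\eqref{eq:conda}, since $\alpha_j/(m_j\alpha_{j+1})=1/m_{j+1}$.

We have $\gamma_i^j\le C/(m_j\alpha_{j+1}L_j)$. Fix $u$ and apply the condition $\chi_i=1$ at the last $t$ with $\gamma_i^j(u,t)>0$. It shows that all such $t$ together have measure at most $C_*\alpha_{j+1}L_j$. So $b_i^j\le C/m_j$. In the same way, for fixed $t$, the times $u$ with $\gamma_i^j(u,t)>0$ have measure at most $C_*\alpha_jL_j$. So $a_i^{j+1}\le C/m_{j+1}$.
\end{proof}

\subsubsection{Exchange within a level}

Fix $1\le j\le J$. Let $h$ be $rx_j$ rounded up to a multiple of $\tau$. We transfer the supplies $a_i^j(u)$ to the demands $b_{i'}^j(u+h)$ during the slots of $[u,u+h)$.

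Let $\zeta_{ii'}(v)$ indicate that, in slot $v$, the distinct relays $i$ and $i'$ share a cell $\cell$ that is not crowded and satisfies $|\cell-Z(v)|\le x_j$. Put
\[
\varpi=(1-1/N)\,\Prob\big(\mathrm{Bin}(N-2,r^2)\le4K-2\big),
\]
which is at least $1/2$ for large $K_0$. For $v\in[u,u+h)$ define
\[
f_{ii'}(u,v)=\frac{m_j}{\varpi Kh}\;a_i^j(u)\,b_{i'}^j(u+h)\,\zeta_{ii'}(v).
\]
The total rate placed on a link in slot $v$ is
\begin{equation}\label{eq:rate}
\int f_{ii'}(u,v)\,du\le\frac{C_0^2}{m_j}\,\zeta_{ii'}(v).
\end{equation}
Write ${\rm out}_i(u)=\int\sum_{i'}f_{ii'}(u,v)\,dv$ and ${\rm in}_{i'}(u)=\int\sum_if_{ii'}(u,v)\,dv$. The imbalance of level $j$ is
\[
\err_j=\int\sum_i\Big(|{\rm out}_i(u)-a_i^j(u)|+|{\rm in}_i(u)-b_i^j(u+h)|\Big)du,
\]
where $u$ runs over all slots.

\begin{lemma}\label{lem:exch}
We have $\E\err_j\le3(e_{j-1}+e_j)+C_KU\,m_J^{-1/6}$, where $C_K$ depends only on $K_0$.
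\end{lemma}

\begin{proof}
Fix $u\in I'$ and write $a_i=a_i^j(u)$. Condition on $Z$ and $X_i$. The other relays remain independent and stationary. By~\eqref{eq:condb}, the choice of $\varpi$ and the identity $Nr^2=K$,
\[
\E[{\rm out}_i(u)\mid Z,X_i]=a_i\,F_j(u+h)\,\theta_i .
\]
Here $\theta_i\in[0,1]$ is the average over $v\in[u,u+h)$ of
\[
\one\{|\cell_v-Z(v)|\le x_j\}\;\frac1{r^2}\int_{\cell_v}\int_{B_j(u+h)}p_{u+h-v}(y,y')\,dy'\,dy,
\]
and $\cell_v$ is the cell of relay $i$ in slot $v$.

By~\eqref{eq:conda}, $\E\sum_ia_i(1-\theta_i)$ is at most three times the mean of $1-\theta_i$ for a relay that starts at a uniform point of $B_j(u)$. This point is within distance $z$ of the boundary with probability at most $2z/x_j$. A loss occurs only if its distance to the boundary is at most a sum of cell diameters and Brownian displacements over times at most $h$. That sum is independent of the starting point relative to $Z(u)$, and has mean $O(r+\sqrt h)$. Hence
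\[
\E\sum_ia_i(1-\theta_i)\le C(r+\sqrt h)/x_j\le C\sqrt{r/x_j}.
\]

Next we bound the conditional variance. Let $W_{i''}$ be the time that another relay $i''$ spends in the cell of $i$ during $[u,u+h)$. By~\eqref{eq:heat},
\begin{align*}
\E[W_{i''}^2\mid Z,X_i]&\le2hr^2\Big(\tau+\int_{0<\xi\le h}\min(1,Cr^2q(\xi))\,d\xi\Big)\\
&\le Chr^4\big(1+\log(h/r^2)\big).
\end{align*}
The sum $\sum_{i'}b_{i'}^j(u+h)\zeta_{ii'}(v)$ lies between $0$ and $4KC_0/m_j$. Deleting relay $i''$ from the network changes it only in slots when $i''$ is in $\cell_v$. So the deletion changes ${\rm out}_i(u)$ by at most $8C_0a_iW_{i''}/h$. The Efron--Stein inequality~\cite[Theorem 3.1]{BLM} bounds the variance by the sum of the mean squares of these changes:
\[
\Var({\rm out}_i(u)\mid Z,X_i)\le Ca_i^2K\,\frac{r^2}{h}\Big(1+\log\frac h{r^2}\Big)\le C_Ka_i^2\Big(\frac r{x_j}\Big)^{2/3}.
\]

Now $(r/x_j)^2=\pi K/m_j$ and $\E[\sum_ia_i\mid Z]=G_{j-1}(u)\le3$. The three estimates give
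\[
\E\sum_i|{\rm out}_i(u)-a_i|\le3\,\E|F_j(u+h)-1|+C_Km_J^{-1/6}.
\]
Integrate over $u\in I'$ and apply Lemma~\ref{lem:FG}. The shift by $h$ costs at most $3h\le C_KUm_J^{-1/6}$. For $u\notin I'$ both $a_i$ and ${\rm out}_i(u)$ vanish.

The inflow is treated by the same computation with time reversed. We condition on $Z$ and the receiving relay, and exchange the roles of~\eqref{eq:condb} and~\eqref{eq:conda}. The factor $G_{j-1}(u)$ then replaces $F_j(u+h)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:funnel}}

Take $b_i=b_i^0$. Complete the flow by letting each relay $i\in B_{J+1}(t)$ send to the destination at rate $a_i^{J+1}(t)\le C_0/K$. For a cut $S$ put
\[
\mathsf a_j=\int\sum_ia_i^j(t)\one\{i\in S(t)\}\,dt,\qquad
\mathsf b_j=\int\sum_ib_i^j(u)\one\{i\in S(u+\tau)\}\,du .
\]
Since $S$ is increasing and $\gamma_i^j$ is supported on $u<t$, we have $\mathsf b_j\le\mathsf a_{j+1}$. For $v\in[u,u+h)$, monotonicity also gives
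\[
\one\{i\in S(u)\}-\one\{i'\in S(u+h+\tau)\}\le\one\{i\in S(v),\ i'\notin S(v+\tau)\}.
\]
Multiply by $f_{ii'}(u,v)$ and sum. This shows that $\mathsf a_j-\mathsf b_j$ is at most $\err_j$ plus the level-$j$ flow on crossing links. Finally, $\mathsf a_{J+1}$ is the flow on crossing links into the destination. Adding these relations, we find that $\mathsf b_0$ is at most $\sum_j\err_j$ plus the total flow on crossing links.

By~\eqref{eq:rate} and the definition of $\varphi_s$, the flow on each link that the scheme serves is at most $C_0^2/\beta$ times its capacity. Let $\err'$ be the total flow on links that the scheme does not serve. The inequalities of the theorem then hold with
\[
\err=\sum_{j=1}^J\err_j+\err'+\int_{I'}\Big|\sum_ib_i^0(u)-1\Big|\,du,
\]
which does not depend on $S$.

It remains to bound $\E\err$. Each level has expected exchange flow at most $9U$. By~\eqref{eq:over}, the expected flow in overloaded cells is at most $9JUe^{-m_J}$. Given $X_i$, $Y$ and $Z$, the cell of the destination contains more than $4K$ relays or more than $4K$ active endpoints with probability at most $2e^{-K}$. So the expected flow on unserved links into the destination is at most $6Ue^{-K}$. Given $Z$, the sum $\sum_ib_i^0(u)$ has independent terms, mean $F_0(u)$ and variance at most $3C_0/m_0$. Combining these facts with Lemmas~\ref{lem:FG} and~\ref{lem:exch}, we obtain
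\[
\frac{\E\err}{U}\le\frac{C}{\sqrt{\log(1/w_0)}}+\frac CA+6e^{-K_0}+C_K(J+1)m_J^{-1/6}.
\]
The last term is $o(1)$, since $2^J\le1+\log m_0$ and $m_J\ge m_0^{3/4}$. The choice of $w_0$, $A$ and $K_0$ makes the right side at most $\delta$. \qed

\subsection{Throughput and Delay}

\begin{theorem}\label{th:ach}
The anchored coding scheme achieves $(\lambda,D)$ with $\lambda\ge c/\Phi(n,D)$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:funnel} has a mirror image at the source. Reverse time and the direction of the links, and replace $S(t)$ by the complement of $S(\tau-t)$. Stationary Brownian motion is reversible, and the allocation near $Y$ mirrors the allocation near $Z$. The same proof therefore gives weights $\hat b_i(u)\le C_0/m_0$ for $u\in I$, supported on relays within distance $w$ of $Y(u)$, and a variable $\hat\err$ with $\E\hat\err\le\delta U$. They satisfy $\int_I|\sum_i\hat b_i-1|\le\hat\err$ and
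\[
\frac{C_0^2}{\beta}\capa(S)\ge\int_I\sum_i\hat b_i(u)\one\{i\notin S(u)\}\,du-\hat\err .
\]

Take $\eta=1/(26C_0)$. Call a lane \emph{good} if it has the property in Theorem~\ref{th:lane}. For a good lane, with $t_k=u+kw^2$, each of the three alternatives implies
\begin{multline*}
\sum_i\hat b_i(u)\one\{i\notin S(u)\}+\sum_ib_i(t_k)\one\{i\in S(t_k+\tau)\}+\frac{n_S(u)}{\nu}\\
\ge\frac12-\Big|\sum_i\hat b_i(u)-1\Big|-\Big|\sum_ib_i(t_k)-1\Big| .
\end{multline*}
Integrate over the good lanes and use~\eqref{eq:lanecap}. If $U_{\rm bad}$ is the measure of the other lanes, then every cut satisfies
\[
\Big(2C_0^2+\frac K\eta\Big)\frac{\capa(S)}{\beta}\ge\frac U2-\Big(\frac{U_{\rm bad}}2+2\err+2\hat\err\Big).
\]
The last bracket has mean at most $4.5\,\delta U$. It exceeds $U/4$ with probability at most $18\delta=0.9\,\varepsilon$. Outside this event, the maximum flow is at least $c\beta U$.

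A batch has size $2(A+3)T\lambda$. This is at most half of $c\beta U$ when $\lambda$ is a small constant multiple of $\beta$. For a large enough field, the coding theorem adds a failure probability of at most $\varepsilon/10$. Since $\beta\ge c/\Phi(n,D)$, the proof is complete.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Consider the messages that arrive during $[0,D)$. Those that are on time are decoded by time $2D$. A destination receives at most $2D$ units of data in this period, so every scheme has
\begin{equation}\label{eq:trivial}
\lambda\le2/(1-\varepsilon).
\end{equation}
Both of our bounds use the following form of the cut-set bound. The sets $S(t)$ may depend on all of $\omega$.

\begin{lemma}\label{lem:cut}
Fix $\omega$ and an increasing family of node sets $S(t)$, $0\le t<2D$. Let $\mathcal M$ be a set of on-time messages that arrive in $[0,D)$, whose sources are in $S(0)$ and whose destinations are in no $S(t)$. Then the total size of $\mathcal M$ is at most the total size of the transmissions, in slots $t\in[0,2D)$, that have their sender in $S(t)$ and a receiver outside $S(t)$. If the scheme is session-wise and $\mathcal M$ belongs to one session, only transmissions of that session need be counted.
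\end{lemma}

\begin{proof}
Fix the values of all messages outside $\mathcal M$. A node outside $S(t)$ has been outside at all times in $[0,t]$, and it is not the source of a message in $\mathcal M$. By induction over the successive transmissions, everything that such a node has received is a function of the counted transmissions. These therefore determine $\mathcal M$. In the session-wise case, transmissions of other sessions do not depend on $\mathcal M$.
\end{proof}

\subsection{Under Arbitrary Coding}

A fixed line makes a poor cut, because nodes cross it back and forth while carrying data. We use a line that moves fast enough to leave them behind.

\begin{theorem}\label{th:linear}
For every $D>0$ we have $\lambda^{\rm all}(n,D)\le C(D+n^{-1/2})$.
\end{theorem}

\begin{proof}
Put $\rho=(1-\varepsilon)/24$. By~\eqref{eq:trivial} we may assume that $D$ is below any chosen constant. We can then assume that a node moves horizontally by more than $\rho/2$ during $[0,2D]$ with probability at most $(1-\varepsilon)/4$.

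Let $\vartheta$ be uniform on the circle and independent of $\omega$. Put $v=\rho/(2D)$ and consider the shrinking vertical strip
\[
\Sigma(t)=\{y:\ |y_1-\vartheta|<2\rho-vt\}.
\]
Let $S(t)$ consist of the nodes that were outside $\Sigma(t')$ in some slot $t'\in[0,t]$.

Take a message arriving in $[0,D)$. With probability at least $(1-\varepsilon)/2$, it is on time, its two endpoints start at horizontal distance more than $3\rho$, and its destination moves horizontally by at most $\rho/2$. Independently, with probability $\rho$, the destination starts within horizontal distance $\rho/2$ of $\vartheta$. When both events occur, the message qualifies for Lemma~\ref{lem:cut}. So we may take $\mathcal M$ of expected size at least $c\,n\lambda D$.

A transmission counted in the lemma has a receiver inside $\Sigma(t)$. We bound the number of its possible senders at any instant of slot $t$.

First consider nodes of $S(t)$ that are inside $\Sigma(t)$. A standard one-dimensional Brownian motion $B$ satisfies
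\[
\Prob\Big(\sup_{\xi\ge0}\,(B(\xi)-v\xi)\ge z\Big)=e^{-2vz}.
\]
Apply this to the reversed trajectory of a node that is at distance $z$ from one edge of $\Sigma(t)$. The node was beyond that edge at an earlier time with probability at most $e^{-2vz}$. Integrating over $z$ and the two edges, we find that the expected number of these nodes is at most $n/v=2nD/\rho$.

Next consider senders outside $\Sigma(t)$. The expected number of nodes within distance $n^{-1/2}$ of the strip is at most $2\sqrt n$. A sender at distance in $(d,2d]$ from the strip has a receiver at distance at least $d$. By (I2) there are at most $4\kappa/d$ such senders. Summing over $d=2^ln^{-1/2}$, $l\ge0$, gives at most $8\kappa\sqrt n$.

Lemma~\ref{lem:cut} now yields $c\,n\lambda D\le2D\cdot C(nD+\sqrt n)$. We did not use any restriction on how the schedule depends on $\omega$.
\end{proof}

\subsection{Under Session-Wise Coding}

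\begin{theorem}\label{th:loglog}
For every $D>0$,
\[
\lambda^*(n,D)\le C\Big/\log\Big(2+\frac{\log n}{\max(1,D)}\Big).
\]
\end{theorem}

\begin{proof}
Since $\lambda^*$ is increasing in $D$, we may assume $D\ge1$. We need a hitting estimate. If two nodes are at distance $z>x$, where $x\le1/4$, then
\begin{equation}\label{eq:hit}
\Prob(\text{they come within distance $x$ in time }2D)\le C_1\frac{D+\log(1/z)}{\log(1/x)} .
\end{equation}
For $z<2x$ this is trivial. For $z\ge2x$, consider the continuous time that the two nodes spend within distance $x$ of each other during $[0,2D+1]$. Its mean is at most $Cx^2(D+\log(1/z))$, by~\eqref{eq:heat} and the standard bound $C(1+\log(1/|y-y'|))$ on the integral of $p_t(y,y')$ over $0<t<1$. Once the distance is $x$, the expected time spent within distance $x$ in the next unit of time is at least $cx^2\log(1/x)$, again by~\eqref{eq:heat}. The strong Markov property gives~\eqref{eq:hit}.

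Let $H$ be a large constant. Define $z_j$ by $\log(1/z_j)=2^jHD$, and let $M$ be the number of $j\ge1$ with $z_j\ge n^{-1/4}$. It suffices to prove $\lambda M\le C$, because~\eqref{eq:trivial} covers bounded $M$.

For each session $s$ and each $1\le j\le M$, let $S_{s,j}(t)$ consist of the nodes that stay at distance more than $z_j$ from the destination of $s$ in all slots of $[t,2D)$. This family is increasing and never contains the destination. Average~\eqref{eq:hit} over the uniform initial position of the source. For large $H$, this shows that the source belongs to $S_{s,j}(0)$ with probability at least $1-(1-\varepsilon)/2$. Apply Lemma~\ref{lem:cut} to every pair $(s,j)$ and add the results. The expected total size of the counted transmissions, with multiplicity, is at least
\begin{equation}\label{eq:need}
M\cdot\frac n2\cdot\lambda D\cdot\frac{1-\varepsilon}2 .
\end{equation}

A transmission counted for $(s,j)$ belongs to session $s$, and its sender is farther than $z_j$ from the destination. It is of one of two types.

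\emph{A receiver is farther than $z_j$ from the destination now, and comes within $z_j$ later.} The session, size and receivers of a transmission are determined by the past. So we may apply~\eqref{eq:hit} to each reception. If the receiver is at distance $z$, the expected number of indices $j$ for which this reception counts is at most
\[
\sum_{j\ge1:\ z_j<z}C_1\frac{D+\log(1/z)}{2^jHD}\le3C_1 .
\]
By (I1), all receptions together have size at most $2nD$. This type contributes $O(nD)$.

\emph{A receiver is within $z_j$ of the destination now.} If a transmission is of this type for two indices $j<j'$, then it has a receiver at distance at least $z_j-z_{j'}\ge n^{-1/4}$ from its sender. By (I2), at most $4\kappa\sqrt n$ such transmissions take place at any instant. This type contributes at most $2D(n+4\kappa M\sqrt n)=O(nD)$.

Comparison with~\eqref{eq:need} gives $\lambda M\le C$.
\end{proof}

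Theorem~\ref{th:main} follows from Theorems~\ref{th:ach}, \ref{th:linear} and~\ref{th:loglog}, together with~\eqref{eq:Phi2} and~\eqref{eq:trivial}.

\section{Extensions to Average Delay}\label{sec:ext}

The upper bounds also apply to lossless schemes. If every message has mean delay at most $D$, counted from its arrival, then it meets the deadline $2D$ with probability at least $1/2$.

Much of the earlier work uses saturated sources and averages the delay from the first transmission of each packet. Our scheme can be made lossless under that convention. Take $\varepsilon=1/2$, and repeat a batch in the next active frame whenever it is not decoded. The successes of a session in successive active frames form a stationary ergodic sequence with mean at least $1/2$. So the long-run average number of attempts per batch is at most $2$. All data are delivered, with throughput at least $c/\Phi(n,D)$ and average delay $O(D)$. Thus the degeneracy found in~\cite{LSMS} comes from the class of schemes considered there, and not from the definition of delay.

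\section{Conclusions}\label{sec:concl}

Under Brownian mobility, the optimal throughput of session-wise schemes is of order $1/\Phi(n,D)$ for all $D\ge(\log n)/\sqrt n$. Relays do not need a predictable heading to provide a polynomial capacity gain at short delays. A delay comparable to the crossing time gives network capacity $\Theta(n/\log\log n)$, and linear capacity requires $\Theta(\log n)$ crossing times.

One case of the unrestricted problem remains open. For $1/\log\log n\ll D\ll\log n$, we have not excluded that coding across sessions does better, although Theorem~\ref{th:main} limits its gain to a factor $O(\log\log n)$. Such coding can beat routing in undirected networks~\cite{ZLL}, so a gain cannot be dismissed. Our scheme also relies on divisible data and on free knowledge of current positions. It would be useful to know whether the same trade-off survives with packets of fixed size and a distributed location service.

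\end{document}
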